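\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\epsilon}
\def\<{\langle}
\def\>{\rangle}

\title{Effective Diffusions for Perturbed Geodesic Flows\\ on Arbitrary Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.-M. Li proved that the geodesic flow of a compact Riemannian manifold, perturbed by a fast elliptic vertical noise, converges to a diffusion after a time change. We show that convergence holds on every Riemannian manifold, from every initial frame, and for all time in the one-point compactification. No curvature bound is assumed, and neither geodesic nor stochastic completeness. On a complete manifold the limit is the minimal diffusion. On an incomplete one it may return from infinity, and we identify its boundary condition. We also treat degenerate noise, and show by two flat examples that some restriction is then necessary.
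\end{abstract}

{\it Keywords.} homogenisation, geodesic flow, frame bundle, kinetic Brownian motion, explosion, Dirichlet forms.

\section{Introduction}

In a singular perturbation problem the effective generator is found by a local computation, and so it determines the effective motion only up to the time of explosion. We ask what happens after that time for random perturbations of the geodesic flow.

Let $M$ be a smooth connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $\pi:OM\to M$ be its orthonormal frame bundle, with the Levi-Civita connection. Write $H(v)$ for the basic horizontal vector field of $v\in\R^n$ and $A^*$ for the fundamental vertical vector field of $A\in\so(n)$. Fix a unit vector $e_0$, matrices $A_0,\dots,A_N\in\so(n)$ and independent Brownian motions $w^k$, and consider
\begin{equation}\label{sde}
du_t^\e=H(u_t^\e)(e_0)\,dt+\frac1{\sqrt\e}\sum_{k=1}^NA_k^*(u_t^\e)\circ dw_t^k+\frac1\e A_0^*(u_t^\e)\,dt .
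\end{equation}
The noise is {\it elliptic} if $A_1,\dots,A_N$ span $\so(n)$. Put $x_t^\e=\pi(u^\e_{t/\e})$ and let $y_t^\e$ be the horizontal lift of $x^\e_t$ through the initial frame. Denote by $\widehat M$ and $\widehat{OM}$ the one-point compactifications. A process is called {\it minimal} if it is kept at $\infty$ after it explodes, and we adopt this convention for $x^\e$ and $y^\e$. Convergence in law refers to $C(\R_+;\widehat M)$ and $C(\R_+;\widehat{OM})$ with the locally uniform topology.

Li \cite[Theorem 4.3]{Li12} proved that $x^\e$ and $y^\e$ converge in law if $M$ is compact and the noise is elliptic. For isotropic noise she extended this in \cite{Li16} to complete manifolds with positive injectivity radius and a local bound on the Hessian of the distance. Noises of H\"ormander type are treated in \cite{LiODE}, under growth and non-explosion conditions. For kinetic Brownian motion, where the velocity is a spherical Brownian motion, Angst, Bailleul and Tardif \cite{ABT} proved on any complete manifold the convergence of the process stopped on leaving a ball. They obtain convergence in law when $M$ is also stochastically complete. Perruchaud \cite{Per} treats anisotropic velocities under the same two completeness assumptions.

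Local arguments cannot go further. Once $x^\e$ has left a large compact set, it meets geometry on scales smaller than its mean free path $\e$. There it need not resemble a Brownian motion, and it might come back in a way that depends on $\e$.

\medskip
{\bf Main Results.} Our main result, Theorem \ref{main}, is that {\it for elliptic noise, $x^\e$ and $y^\e$ converge in law on every Riemannian manifold and from every initial frame}. If $M$ is complete the limit is the minimal diffusion, even when it explodes. In general the limit is given by a Dirichlet form whose domain lies between the minimal and the maximal Sobolev spaces. This domain consists of the functions which vanish where the solution of \eqref{sde} explodes, and it depends only on the metric. An example in Section \ref{notation} shows that it can differ from both extremes.

Theorem \ref{general} removes ellipticity. The mean velocity must vanish for a limit to exist. If it does, convergence holds for all absolutely continuous initial laws, provided that $M$ is complete or that
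\begin{equation}\tag{S}
A_0\in\operatorname{span}\{A_k,\ [A_k,A_l]:\ 1\le k,l\le N\}.
\end{equation}
If moreover $A_0,\dots,A_N$ generate the Lie algebra $\so(n)$, convergence holds from every frame. This includes kinetic Brownian motion on any manifold. In Section \ref{examples} we show that (S) cannot be dropped on incomplete manifolds, and that the generating condition cannot be dropped for a fixed initial frame. We have not decided whether the second failure can occur on a complete manifold, and we claim no rate of convergence.

The boundary condition is found in Section \ref{boundary}. Diffusion limits with absorption at a smooth boundary are classical, see Bardos, Santos and Sentis \cite{BSS}. We work in a kinetic Sobolev space of the type studied in \cite{AAMN}. No trace theorem is available to us; indeed Niebel and Valentini \cite{NV} show that the natural trace estimate fails even on some convex domains. The key step is a Green formula, Lemma \ref{green}, which we prove from positivity without using traces.

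\section{Notation and a Basic Example}\label{notation}

Let $K\subset SO(n)$ be the closure of the group generated by the $\exp(tA_k)$, $0\le k\le N$, and let $dg$ be its normalised Haar measure. As in \cite{Li12}, after rescaling the Brownian motions, $u^\e_{t/\e}=y_t^\e g_t^\e$ where $g_0^\e=I$ and
\begin{equation}\label{reduced}
\dot y_t=\frac1\e H(y_t)(g_te_0),\qquad dg_t=\frac1\e\sum_{k=1}^Ng_tA_k\circ dw_t^k+\frac1{\e^2}g_tA_0\,dt .
\end{equation}
We often omit the superscript $\e$, and we allow $z_t=(y_t,g_t)$ to start anywhere in $E=OM\times K$. Its lifetime, semigroup and resolvent are denoted by $\zeta$, $P_t^\e$ and $R^\e_\lambda$. With $D_k$ the left invariant vector field of $A_k$, its generator is
$$\LL^\e=\e^{-1}X+\e^{-2}\A,\qquad X=H(ge_0),\qquad \A=\tfrac12\sum_{k=1}^ND_k^2+D_0 .$$
The fields $H(v)$ preserve the Liouville measure $m$ of $OM$. Functions on $OM$ are regarded as functions on $E$. Norms and inner products of functions are those of $L^2(E,m\otimes dg)$, and derivatives are taken in the sense of distributions.

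We use the following standard fact. If smooth vector fields $V_i$ preserve a smooth measure, the minimal diffusions with generators $\sum_{i\ge1}V_i^2\pm V_0$ are in duality. Indeed the local flow of one preserves the measure, and its inverse has the law of the flow of the other \cite{Kun}. The two semigroups are therefore mutually adjoint contraction semigroups on $L^2$. Both generators have $C_c^\infty$ in their domains, so each acts on its domain as the corresponding differential operator. In particular $(\LL^\e)^*$ is the generator of \eqref{reduced} with $(e_0,A_0)$ replaced by $(-e_0,-A_0)$.

Put $B=\frac12\sum_{k\ge1}A_k^2+A_0$, so that $\A(gv)=gBv$. Since $\<Bv,v\>=-\frac12\sum_{k\ge1}|A_kv|^2$, both $B$ and $B^T$ have as kernel the space $V^K$ of vectors fixed by $K$. The {\it mean velocity} $\bar e=\int ge_0\,dg$ is the projection of $e_0$ on $V^K$. So there is a unique $b\perp V^K$ with $Bb=\bar e-e_0$. Let $e_1,\dots,e_n$ be the standard basis and $H_i=H(e_i)$, and define
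$$a=\int_Kge_0\otimes gb\,dg,\qquad \bar\LL=\sum_{i,j}a_{ij}H_iH_j .$$
From $\int\A(gb\otimes gb)\,dg=0$ we obtain
\begin{equation}\label{sym}
a+a^T=\sum_{k\ge1}\int_KgA_kb\otimes gA_kb\,dg=:2\sigma^2,\qquad\sigma=\sigma^T\ge0 .
\end{equation}
Thus $\bar\LL=\sum_{i\ge1}Y_i^2+Y_0$, where $Y_i=H(\sigma e_i)$ and $Y_0=\frac12\sum a_{ij}[H_i,H_j]$. These fields preserve $m$, and $Y_0$ is vertical because the torsion vanishes.

Let $\HH$ be the Hilbert space of $f\in L^2(OM)$ with $Xf\in L^2(E)$ and $H(\bar e)f=0$. When (S) holds we put
$$\EE(f,f')=\<H(gb)f,\,Xf'\>,\qquad f,f'\in\HH,$$
and
$$\F^\e=\Big\{f\in\HH:\ \lim_{t\uparrow\zeta}f(y_t^\e)=0\text{ a.s. on }\{\zeta<\infty\},\text{ for a.e. }z_0\in E\Big\}.$$
The limit is taken along the absolutely continuous version of $t\mapsto f(y_t^\e)$. By Lemma \ref{domain} below this makes sense and does not depend on $\e$, so we write $\F=\F^\e$.

\begin{example}\label{cantor}
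Let $C\subset[0,1]\times\{0\}\subset\R^2$ be the middle thirds Cantor set. Let $N=1$, $A_0=0$, and let $A_1$ generate the rotations of the plane at unit speed. In $\R^2$ the process $x^\e$ converges to the Brownian motion with generator $\Delta$. The set $C$ is covered by $2^k$ discs of radius $3^{-k}$. Hence, for a Lipschitz arc, the translations which make it meet $C$ form a set of area $O(2^k3^{-k})$ for every $k$, that is, a null set. So $x^\e$ a.s. avoids $C$ for almost every starting point. Brownian motion does hit $C$, which has positive capacity.

Now take $M=\{|x|<2\}\setminus C$ and an absolutely continuous initial law. The limit of $x^\e$ is Brownian motion absorbed at the circle and passing freely through $C$. Seen in $\widehat M$, it may visit $\infty$ and return before it is absorbed there. The domain of its Dirichlet form is neither $H_0^1(M)$ nor $H^1(M)$.
\end{example}

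\section{Homogenisation on an Arbitrary Manifold}

A continuous process $\bar y$ in $\widehat{OM}$, with initial law $\nu$ on $OM$, is said to {\it have the semigroup $T_t$} if for $0<t_1<\dots<t_k$ and $f_i\in C_c(OM)$,
\begin{equation}\label{fdd}
\E\prod_if_i(\bar y_{t_i})=\int\Theta\,d\nu,\qquad\Theta=T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}f_k)\big).
\end{equation}
When $\nu$ is a point mass this includes the assertion that $\Theta$ has a continuous version, and that version is used. These identities determine the law of $\bar y$.

\begin{theorem}\label{main}
Let $M$ be any Riemannian manifold and let the noise be elliptic. For every initial frame $u_0$, the processes $y^\e$ and $x^\e$ converge in law as $\e\to0$. The limit $\bar y$ of $y^\e$ has the following properties.
\begin{enumerate}
\item It has the semigroup of the form $(\EE,\F)$, and the space $\F$ depends only on the Riemannian metric.
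\item It is an $\bar\LL$-diffusion until it first reaches $\infty$. If $M$ is complete, it then stays at $\infty$.
\item If $n\ge3$ or $A_0=0$, then $\bar\LL=c\sum_iH_i^2$ with $c=\<e_0,b\>/n>0$. The semigroup of $\pi(\bar y)$ is then that of the Dirichlet form $c\int_M|\nabla f|^2$ on $\F_M=\{f:f\circ\pi\in\F\}$, and $H_0^1(M)\subset\F_M\subset H^1(M)$.
\end{enumerate}
\end{theorem}

If $A_0=0$ and the $A_k$ are an orthonormal basis for $\operatorname{tr}(AA'^T)$, then $B=-\frac{n-1}4I$ and $c=\frac4{n(n-1)}$, the constant of \cite{Li12}. We deduce Theorem \ref{main} from the following.

\begin{theorem}\label{general}
Let $M$ and $A_0,\dots,A_N$ be arbitrary, and fix an initial law $\nu$ on $OM$.
\begin{enumerate}
\item If $\bar e\ne0$, then $y^\e$ does not converge in law along any sequence $\e\to0$. If $\bar e=0$, every such sequence is tight, and every limit is an $\bar\LL$-diffusion until it first reaches $\infty$.
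\item Suppose that $\bar e=0$ and that either {\rm(S)} holds or $M$ is complete. If $\nu\ll m$, then $y^\e$ converges in law. The limit has the semigroup of $(\EE,\F)$ in the first case, and is the minimal $\bar\LL$-diffusion in the second.
\item If in addition $A_0,\dots,A_N$ generate $\so(n)$, the conclusion of part 2 holds for $\nu=\delta_{u_0}$, for every $u_0\in OM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is contained in Lemma \ref{local} below. For part 2, let $T_t$ be the semigroup in the statement. Theorem \ref{semigroup}, whose proof is independent of this section, gives $P_t^\e f\to T_tf$ in $L^2(E)$ for all $f\in L^2(OM)$. Take $f_i,t_i$ as in \eqref{fdd} with $|f_i|\le1$. For $0\le s<t_1$ put
$$\Theta_s^\e(z)=\E_z\prod_if_i(y_{t_i-s}),$$
and define $\Theta_s$ as $\Theta$ with the times $t_i-s$. The Markov property and the contractivity of $P^\e_t$ give $\Theta_s^\e\to\Theta_s$ in $L^2(E)$.

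If $(y_t,g_t)$ solves \eqref{reduced} and $q\in K$, so does $(y_tq^{-1},qg_t)$. The $f_i$ are uniformly continuous. So, given $\eta>0$, every small enough neighbourhood $O$ of $I$ in $K$ satisfies
\begin{equation}\label{equi}
|\Theta_s^\e(yq^{-1},qg)-\Theta_s^\e(y,g)|\le\eta\qquad\text{for all }q\in O\text{ and all }y,g,s,\e .
\end{equation}
The average of $\Theta_0^\e(yq^{-1},q)$ over $q\in O$ converges in $L^2(OM)$ to that of $\Theta(yq^{-1})$, and the latter tends to $\Theta$ as $O$ shrinks. Hence
\begin{equation}\label{measure}
\Theta_0^\e(\cdot,I)\to\Theta\quad\text{in measure}.
\end{equation}
These functions are bounded by $1$, so their integrals against $\nu\ll m$ converge. Together with tightness this proves part 2.

In part 3, $K=SO(n)$ and the matrix $\sigma$, which commutes with $K$, is a scalar. If $\sigma=0$, the $\bar\LL$-diffusion is the flow of the complete vertical field $Y_0$, and part 1 suffices. Assume $\sigma>0$, and take any sequence $\e\to0$ with initial frames $u_0^\e\to u_0$. We show that $\Theta_0^\e(u_0^\e,I)$ is a Cauchy sequence.

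Fix $\eta$ and $O$ as above. Choose $s\in(0,t_1)$ so small that Lemma \ref{smooth} below applies and that the $\bar\LL$-diffusion from $u_0$ explodes by time $s$ with probability at most $\eta$. That lemma holds along every subsequence, so there is $\delta'>0$ with
$$\limsup_{\e\to0}\ \sup_{m(U)\le\delta'}\p(y_sg_s\in U)\le2\eta .$$
Let $q$ be uniform on $O$ and independent of the process, and put $z'=(y_sq^{-1},qg_s)$. The map $(y,g)\mapsto(u,g)=(yg,g)$ preserves the measure of $E$ and sends $z'$ to $(y_sg_s,qg_s)$. Let $G\subset E$ have measure at most $\delta=\delta'\eta|O|$. In the new coordinates, the $u$ whose section of $G$ has measure greater than $\eta|O|$ form a set of measure at most $\delta'$. Thus $\p(z'\in G)\le3\eta+o(1)$, uniformly in such $G$.

Choose $\Theta'\in C_c(OM)$ with $|\Theta'|\le1$ and $m\{|\Theta'-\Theta_s|>\eta/2\}<\delta/2$. For small $\e$ we may take $G=\{|\Theta^\e_s-\Theta'|>\eta\}$. Since $\Theta_0^\e(u_0^\e,I)=\E\Theta_s^\e(z_s)$, we get from \eqref{equi}
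$$|\Theta_0^\e(u_0^\e,I)-\E\Theta'(y_sq^{-1})|\le8\eta+o(1).$$
By Lemma \ref{local} and the choice of $s$, any two limit points of $\E\Theta'(y_sq^{-1})$ differ by at most $2\eta$. As $\eta$ is arbitrary, the sequence is Cauchy.

Two sequences $(\e,u_0^\e)$ can be interlaced, so the limit depends only on $u_0$. It is continuous in $u_0$, because the initial frames were allowed to vary. By \eqref{measure} it is a version of $\Theta$. This proves convergence and \eqref{fdd}.

Finally let $M$ be complete. The minimal $\bar\LL$-diffusion projects to the minimal $\sigma^2\Delta$-diffusion, whose semigroup maps $C_c(M)$ to continuous functions. So for $f\in C_c(M)$ and every $u_0$, the value of $\E f(\pi\bar y_t)$ is the same as for the minimal diffusion. By part 1 it follows that $\bar y$ does not return from $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Ellipticity implies (S), $K=SO(n)$ and $\bar e=0$, so Theorem \ref{general} applies. By Lemma \ref{domain}, $\F$ is the same for all elliptic noises with a given $e_0$. For $q\in SO(n)$, the pair $(y_t,g_tq)$ solves \eqref{reduced} with data $(q^{-1}A_kq,q^{-1}e_0)$. Hence $\F$ does not depend on $e_0$ either. This proves parts 1 and 2.

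The matrix $a$ commutes with $SO(n)$ and has trace $\<e_0,b\>=\frac12\sum_{k\ge1}|A_kb|^2>0$. It is therefore $cI$ if $n\ge3$. The same holds if $n=2$ and $A_0=0$, since $b$ is then parallel to $e_0$. For $q\in O(n)$, the pair $(y_tq,q^{-1}g_tq)$ solves \eqref{reduced} with data $(q^{-1}A_kq,q^{-1}e_0)$. So $(\EE,\F)$ is invariant under $O(n)$. Consequently $T_t$ preserves the functions on $M$, and acts on them as the semigroup of the restricted form. The inclusions follow from $C_c^\infty(OM)\subset\F\subset\HH$ and the closedness of $\F$.
\end{proof}

The next lemma follows the rough path method of \cite{ABT}. A drift such as $Y_0$ was obtained in this way by Friz, Gassiat and Lyons \cite{FGL}.

\begin{lemma}\label{local}
Part 1 of Theorem \ref{general} holds, also for initial frames $u_0^\e\to u_0$. If $\bar e=0$ and $M$ is compact, the flows $\Phi_t^\e:u_0\mapsto y^\e_t$ converge in law, in the $C^1$ topology and locally uniformly in $t$, to the flow of
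$$dy_t=H(y_t)\circ dW_t+Y_0(y_t)\,dt,$$
where $W$ is a Brownian motion with covariance $2\sigma^2$.
\end{lemma}

\begin{proof}
We have $dy=H(y)\,dZ$ with $Z_t=\e^{-1}\int_0^tg_re_0\,dr$. By It\^o's formula,
$$Z_t=\frac t\e\,\bar e+\mathcal M_t-\e(g_t-g_0)b,\qquad\mathcal M_t=\sum_{k\ge1}\int_0^tg_rA_kb\,dw_r^k .$$
If $\bar e\neq0$, the unit speed paths $Z_{\e t}$ converge to $t\bar e$. Then $y_{\e t}$ converges, for small $t$, to a non-constant integral curve of $H(\bar e)$. This excludes tightness of $y^\e$.

Let $\bar e=0$. Write $Z_{s,t}=Z_t-Z_s$ and $\mathbb Z_{s,t}=\int_s^tZ_{s,r}\otimes dZ_r$. Integration by parts gives
$$\mathbb Z_{s,t}=\int_s^tZ_{s,r}\otimes d\mathcal M_r-\e Z_{s,t}\otimes g_tb+\int_s^tg_re_0\otimes g_rb\,dr .$$
We also have $|Z_{s,t}|\le(t-s)/\e$. With Burkholder's inequality these formulas yield $\E|Z_{s,t}|^{2p}+\E|\mathbb Z_{s,t}|^p\le C_p(t-s)^p$ for all $p\ge2$. So $(Z,\mathbb Z)$ is tight as an $\alpha$-H\"older rough path, for $\frac13<\alpha<\frac12$.

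On the finite dimensional space of polynomials of degree at most two on $K$, the kernel of $\A$ consists of the constants. Every centred such polynomial is therefore in the range of $\A$. By It\^o's formula, $\int_0^tF(g_r)dr\to t\int F\,dg$ in probability, locally uniformly in $t$, for every such polynomial $F$. Hence $\mathcal M\to W$ in law by \eqref{sym}. The stochastic integrals converge jointly with $\mathcal M$ by \cite{KP}. So the limit of $\mathbb Z_{0,t}$ is $\int_0^tW\otimes dW+ta$, which is the Stratonovich integral plus $t(a-a^T)/2$. For smooth compactly supported vector fields, the flow of a rough differential equation and its derivative are continuous functions of the rough path, and this additional area produces the drift $Y_0$ \cite[Chapters 11 and 12]{FV}. This proves the assertion for compact $M$.

For general $M$ and $f\in C_c^\infty(OM)$, put $f^\e=f+\e H(gb)f$. Both $\LL^\e f^\e=XH(gb)f$ and $\e^{-1}D_kf^\e$ are bounded uniformly in $\e$. It\^o's formula for $f^\e(z_t)$ holds for all $t$, with all integrands zero after $\zeta$. So $f(y^\e)$ is tight. Countably many such $f$ embed $\widehat{OM}$ in $\R^{\mathbb N}$, hence $y^\e$ is tight. Every relatively compact open subset of $M$ is isometric to an open subset of a compact manifold. The compact case thus identifies each limit until it leaves any given compact set.
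\end{proof}

The last lemma lets us start from a single frame. We condition on all but finitely many Gaussian variables, as in the stratification method of \cite{DLS}.

\begin{lemma}\label{smooth}
Suppose that $A_0,\dots,A_N$ generate $\so(n)$ and $\sigma>0$. Given $u_0$ and $\eta>0$, every small enough $s>0$ has the following property. For any sequence $\e\to0$, initial values $(u_0^\e,I)\to(u_0,I)$ and Borel sets $U_\e\subset OM$ with $m(U_\e)\to0$,
$$\limsup\p(y_s^\e g_s^\e\in U_\e)\le\eta .$$
\end{lemma}

\begin{proof}
For small $s$ and $\e$ the process stays over a fixed relatively compact neighbourhood of $\pi(u_0)$ until time $s$ with probability at least $1-\eta/2$. It therefore suffices to prove the bound $\eta/2$ for compact $M$. Divide $[0,s]$ into three short intervals of length $\e^2$, separated by two long intervals of equal length. The map $u_0\mapsto y_sg_s$ is the composition of five independent random maps.

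A short interval contributes $u\mapsto\varphi^\e(u,\omega)\gamma_1(\omega)$. Here $\omega$ is a standard Brownian motion on $[0,1]$, $\gamma_r(\omega)$ is the $\A$-diffusion from $I$ driven by $\omega$, and $\varphi^\e$ is the time one map of $\dot y=\e H(y)(\gamma_re_0)$.

The ideal generated by $A_1,\dots,A_N$ is $\so(n)$. For $n\ge3$ this is because the quotient is abelian, and for $n=2$ because $\sigma>0$. This is the parabolic H\"ormander condition, so the Malliavin derivative of $\gamma_1$ is a.s. onto \cite[Chapter V]{IW}. Fix a smooth orthonormal basis of the Cameron--Martin space. Choose $d$ such that the derivative of $\gamma_1$ in the first $d$ directions is onto with probability at least $1-\eta/8$. Let $\xi\in\R^{3d}$ collect the first $d$ coordinates of the Brownian motions of the three short intervals. It is a standard Gaussian vector independent of the rest of the noise, and the three paths $\gamma$ are smooth functions of $\xi$ \cite{Kun}. We write $y_sg_s=F^\e(\xi)$, where the random map $F^\e$ is independent of $\xi$.

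The long intervals contribute maps $u\mapsto\Phi_i^\e(u)q_i^\e$, $i=1,2$, with $q_i^\e\in K$. We pass to a subsequence and use Lemma \ref{local} and Skorokhod's representation. We may then assume that $(\Phi_i^\e,q_i^\e)\to(\Phi_i,q_i)$ a.s., where the $\Phi_i$ are independent copies of the limiting flow at time $s/2$. Also $\varphi^\e(u,\omega)\to u$ together with its first derivatives in $(u,\xi)$. So a.s. $F^\e\to F$ in $C^1_{\rm loc}$, where
$$F(\xi)=\Phi_2\big(\Phi_1(u_0R_0)q_1R_1\big)q_2R_2$$
and $R_0,R_1,R_2$ are the three values of $\gamma_1$.

We claim that for small $s$ the derivative $dF(\xi)$ is onto with probability at least $1-\eta/2$. Varying $R_2$ gives all vertical directions. Put $R=q_1R_1$, and let $W_i$ be the increment of the Brownian motion driving $\Phi_i$. In the normal coordinates given by $u_0$, the stochastic Taylor expansion of the flows and their derivatives gives
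$$\pi\Phi_2(\Phi_1(u_0R_0)R)=R_0(W_1+RW_2)+o(\sqrt s),$$
in probability and in the $C^1$ norm with respect to $(R_0,R)\in K^2$. The derivative of the leading term is
$$(A,A')\in\so(n)^2\ \mapsto\ R_0\big(A(W_1+RW_2)+A'RW_2\big).$$
It is onto when $W_1$ and $RW_2$ are linearly independent. Now $W_2$ is isotropic and independent of $(W_1,R)$. So $s^{-1/2}(W_1,RW_2)$ has a fixed non-degenerate Gaussian law, whatever $s$ and the subsequence. The least singular value of the derivative, divided by $\sqrt s$, is thus a.s. positive with a fixed law. For small $s$ it exceeds the error with probability at least $1-\eta/8$, and the claim follows.

Near a point where $dF$ is onto, the inverse function theorem applies to $F^\e$ uniformly for small $\e$. There $(F^\e)^{-1}(U_\e)$ has Lebesgue measure $O(m(U_\e))$. By covering compact sets of such points and using dominated convergence, $\p(dF(\xi)\text{ is onto},\ F^\e(\xi)\in U_\e)\to0$. This proves the lemma.
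\end{proof}

\section{The Boundary Condition at Infinity}\label{boundary}

Write $\|D\phi\|^2=\sum_{k\ge1}\|D_k\phi\|^2$ and let $\V$ be the space of $\phi\in L^2(E)$ with $\|D\phi\|<\infty$. Cut-offs in the variable $y$ commute with the $D_k$, so $C_c^\infty(E)$ is dense in $\V$ and the dual $\V'$ is a space of distributions. Under (S), $\A$ and $\A^*$ map $\V$ to $\V'$ and
\begin{equation}\label{sector}
\|\A\phi\|_{\V'}\le C\|D\phi\| .
\end{equation}
On the Hilbert space $\W=\{\phi\in\V:X\phi\in\V'\}$ define the bounded bilinear form
$$\Gamma(\phi,\psi)=\<X\phi,\psi\>+\<X\psi,\phi\>,$$
using the pairing of $\V'$ with $\V$. For smooth functions on a smooth domain, $\Gamma$ is a boundary integral.

\subsection{Convergence of the Semigroups}

\begin{theorem}\label{semigroup}
\begin{enumerate}
\item Suppose that {\rm(S)} holds. Then $(\EE,\F)$ is a closed sectorial form. Let $T_t$ be its semigroup on the closure $\bar\F$ of $\F$ in $L^2(OM)$. For $f\in\bar\F$ we have $P_t^\e f\to T_tf$ in $L^2(E)$, locally uniformly in $t$. If $\bar e=0$, then $\bar\F=L^2(OM)$.
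\item Suppose that $M$ is complete and $\bar e=0$. The same convergence holds for all $f\in L^2(OM)$, with $T_t$ the semigroup of the minimal $\bar\LL$-diffusion.
\end{enumerate}
\end{theorem}

Part 1 allows $\bar e\neq0$. The elements of $\F$ are then first integrals of the frame flow of $H(\bar e)$, and they have an effective evolution although $y^\e$ has no limit. Restricting a form to first integrals is familiar from problems with a large drift \cite{BHN}.

\begin{proof}
Let $\lambda>0$, $0\le h\in L^2(OM)$ and $\phi_\e=R_\lambda^\e h$. The resolvent equation and Lemma \ref{sub} below give
\begin{gather}
\e^{-1}\A\phi_\e=-X\phi_\e+\e(\lambda\phi_\e-h),\label{res}\\
\lambda\|\phi_\e\|^2+\tfrac12\e^{-2}\|D\phi_\e\|^2\le\<h,\phi_\e\>.\label{energy}
\end{gather}
Let $f$ be a weak limit of $\phi_\e$ along a sequence $\e\to0$. Then $Df=0$ and $\A f=0$, so $D_0f=0$ too, and $f$ does not depend on $g$. Integrating \eqref{res} over $K$ gives $H(\bar e)f=0$.

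Let $\mathcal N\subset L^2(K)$ be the span of the functions $\<gv,v'\>$ with $v,v'\perp V^K$. It is finite dimensional and invariant under right translations, so the orthogonal projection $\Pi$ on it commutes with all $D_k$. The operator $\A$ is invertible on $\mathcal N$, because $B$ is invertible on $(V^K)^\perp$. Since $Xf=-\A(H(gb)f)$, applying $\A^{-1}\Pi$ to \eqref{res} gives
\begin{equation}\label{corrector}
\e^{-1}\Pi\phi_\e\to H(gb)f\quad\text{in distributions}.
\end{equation}
By \eqref{sym}, $\frac12\|DH(gb)f\|^2=\sum_{i\ge1}\|Y_if\|^2=:Q(f)$. As $\|D\Pi\phi_\e\|\le\|D\phi_\e\|$, lower semicontinuity in \eqref{energy} yields
\begin{equation}\label{limsup}
\lambda\limsup\|\phi_\e\|^2+Q(f)\le\<h,f\>.
\end{equation}

Assume (S). A function in $\mathcal N$ annihilated by $D$ is annihilated by $\A$, and so is zero. Thus $\|\psi\|$, $\|D\psi\|$ and $\|\A\psi\|$ are equivalent norms on $\mathcal N$. It follows that \eqref{corrector} holds weakly in $L^2$ and that $f\in\HH$. It also follows that $\EE$ is bounded on $\HH$, and that $\EE(f',f')=Q(f')$ is comparable to $\|Xf'\|^2$. As $\F$ is closed in $\HH$ by Lemma \ref{domain}, the form $(\EE,\F)$ is closed and sectorial.

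By \eqref{sector}, \eqref{res} and \eqref{energy}, $\phi_\e$ is bounded in $\W$, so it converges weakly to $f$ in $\W$. Fix $\delta>0$. Lemma \ref{green} gives $\Gamma(\phi_\e,\psi)=0$ for all $\psi\in\operatorname{Dom}((\LL^\delta)^*)$. Hence $\Gamma(f,\psi)=0$ for these $\psi$, and $f\in\F$ by Lemma \ref{domain}.

For $f'\in\F$ that lemma also gives $\<\LL^\e\phi_\e,f'\>=-\e^{-1}\<\phi_\e,Xf'\>$. Since $\Pi Xf'=Xf'$,
$$\<h,f'\>=\lambda\<\phi_\e,f'\>+\<\e^{-1}\Pi\phi_\e,Xf'\>\longrightarrow\lambda\<f,f'\>+\EE(f,f').$$
So $f=G_\lambda h$, where $G_\lambda$ is the resolvent of $(\EE,\F)$.

Assume instead that $M$ is complete and $\bar e=0$. Then $\int X\phi_\e\,dg=\int X\Pi\phi_\e\,dg$. Divide \eqref{res} by $\e$, integrate over $K$ and use \eqref{corrector}. We find $(\lambda-\bar\LL)f=h$. By Lemma \ref{complete}, $f=G_\lambda h$, where $G_\lambda$ is now the resolvent of the minimal diffusion.

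In both cases $f$ does not depend on the sequence, and $\lambda\|f\|^2+Q(f)=\<h,f\>$. Comparing with \eqref{limsup}, we see that $\phi_\e\to f$ strongly. By linearity $R_\lambda^\e h\to G_\lambda h$ for every $h\in L^2(OM)$. The Trotter--Kato theorem, in the form \cite[Theorem 1.6.1]{EK}, turns this into convergence of the semigroups. Finally, if $\bar e=0$ then $\F$ contains $C_c^\infty(OM)$ and so is dense.
\end{proof}

\subsection{A Green Formula without Traces}

We use Friedrichs mollifiers $J_\eta$ on $OM$, in the manner of DiPerna and Lions \cite{DL}. Given a compact set $S$, they are defined by multiplying by finitely many non-negative cut-offs with sum $1$ near $S$, and convolving with a non-negative kernel in charts. For a smooth vector field $Y$, the commutators $[Y,J_\eta]$ and $[Y,[Y,J_\eta]]$ are bounded on $L^2$ uniformly in $\eta$. If $f\in L^2$ is supported in $S$, then $J_\eta f\to f$ and $[Y,J_\eta]f\to0$ in $L^2$ as $\eta\to0$. See \cite[Chapter II]{Tay}.

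On $E$, let $J$ be $J_\eta$ followed by an average of left translations in $K$, against a smooth probability density supported within distance $\eta^2$ of $I$. Then $J$ takes values in $C_c^\infty(E)$, preserves positivity and commutes with all $D_k$. Moreover
\begin{equation}\label{comm}
[X,J]\phi\to0\ \text{ in }L^2\qquad\text{for }\phi\in L^2\text{ supported in }S\times K .
\end{equation}
Indeed $X=\sum_i\<ge_0,e_i\>H_i$, and the average over $K$ adds to the commutator a term of norm at most $C\eta^2\sum_i\|H_iJ_\eta\phi\|=O(\eta)$.

\begin{lemma}\label{sub}
Let $0\le h\in L^2(E)$ and $\phi=R^\e_\lambda h$. There are compactly supported functions $0\le\phi_j\uparrow\phi$, converging weakly in $\V$, and compactly supported $h_j\to h$ in $L^2$, with $(\lambda-\LL^\e)\phi_j\le h_j$ in distributions. Furthermore $\phi$ satisfies \eqref{energy}.
\end{lemma}

\begin{proof}
Exhaust $OM$ by relatively compact open sets $U_j$. Let $\tau_j$ be the first $t\ge0$ with $y_t\notin U_j$, and put $\phi_j(z)=\E_z\int_0^{\tau_j}e^{-\lambda t}h(z_t)dt$. By the Markov property,
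$$\phi_j\le\int_0^te^{-\lambda s}P_s^\e h\,ds+e^{-\lambda t}P_t^\e\phi_j .$$
Pair this with a non-negative test function, which lies in $\operatorname{Dom}((\LL^\e)^*)$. Dividing by $t$ and letting $t\to0$ gives $(\lambda-\LL^\e)\phi_j\le h$. We may replace $h$ here by $h_j=\chi_jh$, where the cut-off $0\le\chi_j\le1$ equals $1$ near $\bar U_j$.

Apply $J$, with $S$ the support of $\chi_j$, and pair with $J\phi_j\ge0$. As $X$ and $D_0$ preserve the measure,
$$\lambda\|J\phi_j\|^2+\tfrac12\e^{-2}\|DJ\phi_j\|^2\le\<Jh_j-\e^{-1}[X,J]\phi_j,\,J\phi_j\>.$$
By \eqref{comm}, $\phi_j$ lies in $\V$ and satisfies \eqref{energy}. Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{green}
Assume {\rm(S)} and let $\e,\delta>0$. The domains of $\LL^\e$ and $(\LL^\delta)^*$ are contained in $\W$, and
$$\Gamma(\phi,\psi)=0\qquad\text{for }\phi\in\operatorname{Dom}(\LL^\e),\ \psi\in\operatorname{Dom}((\LL^\delta)^*).$$
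The same holds if $\LL^\e$ and $\LL^\delta$ are built from two different elliptic noises and the same $e_0$.
\end{lemma}

\begin{proof}
Every element of $\operatorname{Dom}(\LL^\e)$ is a difference of two functions $\phi=R_\lambda^\e h$ with $h\ge0$. These lie in $\W$ by Lemma \ref{sub}, \eqref{sector} and \eqref{res}. We claim that for such $\phi$,
\begin{equation}\label{onesided}
\Gamma(\phi,\psi)\le0\qquad\text{for every }0\le\psi\in\W .
\end{equation}
Lemma \ref{sub} says that $X\phi_j\ge\Psi_j$, where $\Psi_j=\e(\lambda\phi_j-h_j)-\e^{-1}\A\phi_j\in\V'$. Apply $J$ and pair with $\psi$:
$$-\<X\psi,J\phi_j\>=\<XJ\phi_j,\psi\>\ge\<J\Psi_j,\psi\>+\<[X,J]\phi_j,\psi\>.$$
Since $J$ commutes with the $D_k$, we have $J\phi_j\to\phi_j$ in $\V$ and $J\Psi_j\to\Psi_j$ in $\V'$. So $\<\Psi_j,\psi\>+\<X\psi,\phi_j\>\le0$ by \eqref{comm}. As $j\to\infty$, $\phi_j\to\phi$ weakly in $\V$ and $\Psi_j\to X\phi$ weakly in $\V'$. This proves \eqref{onesided}.

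Now let $\psi=(R_\lambda^\delta)^*h'$ with $h'\ge0$. The adjoint process has $-X$ in place of $X$, and the same space $\W$. For it, \eqref{onesided} reads $-\Gamma(\psi,\phi)\le0$. Hence $\Gamma(\phi,\psi)=0$, and we conclude by bilinearity. The last assertion has the same proof, since $\V=L^2(OM;H^1(SO(n)))$ for every elliptic noise.
\end{proof}

\begin{lemma}\label{domain}
Assume {\rm(S)}. For all $\e,\delta>0$,
$$\F^\e=\HH\cap\operatorname{Dom}(\LL^\e)=\{f\in\HH:\ \Gamma(f,\cdot)=0\text{ on }\operatorname{Dom}((\LL^\delta)^*)\}.$$
This is a closed subspace $\F$ of $\HH$, independent of $\e$, and the same for all elliptic noises with a given $e_0$. For $f\in\F$ and $\phi\in\operatorname{Dom}(\LL^\e)$ we have $\<\LL^\e\phi,f\>=-\e^{-1}\<\phi,Xf\>$.
\end{lemma}

\begin{proof}
For $f\in\HH$ put $F_t=f(y_0)+\e^{-1}\int_0^tXf(z_s)ds$. Approximate $f$ and $Xf$ locally in $L^2$ by mollifying, and use the contractivity of $P^\e_t$. This shows that for each $t$ and a.e. initial value, $F_t=f(y_t)$ a.s. on $\{t<\zeta\}$. Since $R_\lambda^\e(|f|+|Xf|)$ is finite a.e., $F$ extends continuously to $\zeta$ when $\zeta<\infty$. Integrating the derivative of $e^{-\lambda t}F_t$ gives, for a.e. $z$,
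$$f(z)-R_\lambda^\e(\lambda f-\e^{-1}Xf)(z)=\E_z\beta,\qquad\beta=e^{-\lambda\zeta}F_\zeta\mathbf 1_{\{\zeta<\infty\}} .$$
Thus $f\in\operatorname{Dom}(\LL^\e)$ if and only if $\E_z\beta=0$ a.e. In that case the Markov property shows that, for a.e. $z$, the martingale closed by $\beta$ is $\beta\mathbf 1_{\{\zeta\le t\}}$. Martingales of a Brownian filtration are continuous, so $\beta=0$. This proves the first equality.

By Lemma \ref{green}, $\HH\cap\operatorname{Dom}(\LL^\e)$ is contained in the third set. For $f\in\HH$ and $\psi\in\operatorname{Dom}((\LL^\delta)^*)$ we have $\<\A^*\psi,f\>=0$, and so
$$\<(\LL^\delta)^*\psi,f\>=\delta^{-1}\<Xf,\psi\>-\delta^{-1}\Gamma(f,\psi).$$
Hence the third set is contained in $\HH\cap\operatorname{Dom}(\LL^\delta)$. Exchanging the two operators gives equality, also for two elliptic noises. The third set is clearly closed.

Finally, for $f\in\F$ we have $\<\LL^\e f,f\>=\e^{-1}\<H(\bar e)f,f\>=0$. Since $\<\LL^\e(f+t\phi),f+t\phi\>\le0$ for all real $t$, the coefficient of $t$ vanishes. This is the last assertion.
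\end{proof}

It remains to prove the uniqueness statement used for complete manifolds. The cut-off argument goes back to Gaffney \cite{Gaf}.

\begin{lemma}\label{complete}
Let $M$ be complete, $\lambda>0$, $f,h\in L^2(OM)$ and $(\lambda-\bar\LL)f=h$. Then $\lambda\|f\|^2+\sum_{i\ge1}\|Y_if\|^2=\<h,f\>$. In particular $h$ determines $f$.
\end{lemma}

\begin{proof}
Since $[Y^2,J_\eta]=2Y[Y,J_\eta]-[Y,[Y,J_\eta]]$, we have
$$\sum_{i\ge1}\|Y_iJ_\eta f\|^2=-\<\bar\LL J_\eta f,J_\eta f\>\le C+C\sum_{i\ge1}\|Y_iJ_\eta f\|,$$
with $C$ independent of $\eta$. Hence $Y_if\in L^2_{\rm loc}$ for $i\ge1$. Let $\chi\in C_c^\infty(M)$, regarded as a function on $OM$. As $Y_0$ is vertical,
$$Y_0(\chi f)=\chi(\lambda f-h)+\sum_{i\ge1}(Y_i\chi)Y_if-\sum_{i\ge1}Y_i(\chi Y_if).$$
Apply $J_\eta$, pair with $J_\eta(\chi f)$ and let $\eta\to0$. The left side tends to $0$, because $Y_0$ preserves $m$ and $[Y_0,J_\eta](\chi f)\to0$. After rearranging, we obtain
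$$\lambda\|\chi f\|^2+\sum_{i\ge1}\|Y_i(\chi f)\|^2=\<h,\chi^2f\>+\sum_{i\ge1}\|fY_i\chi\|^2 .$$
By completeness we can let $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$.
\end{proof}

\section{Two Examples without a Limit}\label{examples}

One might hope that $\bar e=0$ alone implies convergence. The following examples show that it does not. In both, $M$ is flat and $C$ is the Cantor set of Example \ref{cantor}.

\begin{example}[An Exceptional Initial Frame]
Here $n=3$, $N=1$, $A_0=0$, $e_0=e_1$, and $A_1$ rotates the $(e_1,e_2)$-plane at unit speed. So (S) holds and $\bar e=0$. We construct $M$ and $u_0$ such that $x_1^\e$ does not converge in law.

Let $p:\Sigma\to\R^2\setminus C$ be the universal cover, with the flat metric. We first show that $H^1(\Sigma)=H_0^1(\Sigma)$. About the centre of each $k$th generation interval of $C$ draw the disc of radius $\frac34\,3^{-k}$. Removing from it the two discs of the next generation leaves a pair of pants. Its fundamental group injects into that of $\R^2\setminus C$, since each hole contains a point of $C$. Thus each component of its preimage is a copy, scaled by $3^{-k}$, of the universal cover of a fixed pair of pants.

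That cover is tiled by copies of one compact connected Lipschitz domain, arranged as a $4$-regular tree. The Poincar\'e inequality on pairs of adjacent tiles and the spectral gap of the tree give $\int f^2\le c\int|\nabla f|^2$ for all its $H^1$ functions. Let $\Lambda_k\subset\Sigma$ be the preimage of all the pants of generation $k$. Then, for $f\in H^1(\Sigma)$,
$$9^k\int_{\Lambda_k}f^2\le c\int_{\Lambda_k}|\nabla f|^2\to0 .$$
Take $\chi_k$ equal to $1$ outside the discs of generation $k$ and to $0$ on those of generation $k+1$, with gradient $O(3^k)$. Then $(\chi_k\circ p)f\to f$ in $H^1(\Sigma)$. There is a complete metric on $\R^2\setminus C$ which is Euclidean near the support of $\chi_k$. Its lift is complete, and cut-offs for the lifted metric show that $(\chi_k\circ p)f\in H_0^1(\Sigma)$. This proves the claim. By Theorem \ref{main}, the perturbed geodesic on $\Sigma$ converges to the minimal Brownian motion.

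Let $\e$ run through the numbers $1/j$. By Example \ref{cantor} we can choose an initial frame of $\Sigma$ from which none of these processes explodes. Let $D$ be an open disc whose closure misses $C$, with lifts $D_1,D_2,\dots$, and let $0\le f\in C_c(D)$, $f\ne0$. Put
$$r_i^\e=\E[f(p(x_1^\e));\,x_1^\e\in D_i],\qquad r_i=\lim_{\e\to0} r_i^\e .$$
If $W$ is the limiting planar Brownian motion, then
$$\lim_{\e\to0}\sum_ir_i^\e=\E f(W_1)>\E[f(W_1);\,W[0,1]\cap C=\emptyset]=\sum_ir_i .$$
So $r^\e$ does not converge in $\ell^1$. By Schur's lemma there is a set $\mathcal I$ of indices such that $\sum_{i\in \mathcal I}r_i^\e$ does not converge.

Choose disjoint intervals $(s_i-\eta_i,s_i+\eta_i)$, inside $(0,1)$ for $i\in \mathcal I$ and inside $(2,3)$ otherwise. Let $\eta>0$ be a continuous function on $\Sigma$ equal to $\eta_i$ on $\bar D_i$. Form $M$ by gluing $\{(x,s)\in\Sigma\times\R:|s|<\eta(x)\}$ to $D\times\R$ through the isometries $(x,s)\mapsto(p(x),s+s_i)$, $x\in D_i$. The graph of the gluing map is closed, since the $\bar D_i$ form a locally finite family. So $M$ is Hausdorff, and is a connected flat manifold.

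Start from the frame chosen above, completed by $\partial_s$. The process stays in $\Sigma\times\{0\}$, where it is the perturbed geodesic of $\Sigma$. Let $\kappa\in C_c(\R)$ be $1$ on $(0,1)$ and $0$ on $(2,3)$. Then $F=f\otimes\kappa\in C_c(D\times\R)$ belongs to $C_c(M)$, and $\E F(x_1^\e)=\sum_{i\in \mathcal I}r_i^\e$ does not converge.
\end{example}

\begin{example}[A Drift Violating (S)]
Here $n=4$, $N=1$ and $e_0=(e_1+e_3)/\sqrt2$. The matrices $A_1$ and $A_0$ rotate the $(e_1,e_2)$-plane and the $(e_3,e_4)$-plane respectively, at unit speed. Again $\bar e=0$. Put $S_0=C\times\R^2$, and fix an absolutely continuous initial law with compact support in the frames over $\R^4\setminus S_0$. We construct a connected open set $M\subset\R^4$ on which $x^\e_1$ does not converge in law.

Let $\xi^\e$ be the process in all of $\R^4=\mathbb C^2$. In the coordinates of the initial frame,
$$\xi_t^\e-\xi_0^\e=\frac\e{\sqrt2}\Big(\int_0^{t/\e^2}e^{iw_r}dr,\ \int_0^{t/\e^2}e^{ir}dr\Big).$$
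It converges in law to a Brownian motion $\xi^0$ in a random plane. All paths are considered on the time interval $[0,1]$. As in Example \ref{cantor}, $\xi^\e$ a.s. avoids $S_0$, while $\xi^0$ hits $S_0$ with some probability $\alpha>0$. Write $S_0^r$ for the open $r$-neighbourhood of $S_0$.

{\bf Claim.} For all $r,\delta>0$ there are $\e<\delta$ and a closed set $S\subset S_0^r$ which $\xi^0$ hits with probability at most $\delta$ and $\xi^\e$ hits with probability at least $\alpha/2$.

We need the estimate
\begin{equation}\label{smallball}
\p\Big(\Big|\int_0^te^{iw_r}dr\Big|\le\rho\Big)\le c\rho^2/t,\qquad t\ge1,\ \rho>0 .
\end{equation}
To see it we may take $w_0$ uniform on the circle. By the Feynman--Kac formula, the characteristic function of the integral at a frequency of length $k$ is the mean of $v(t,\cdot)$, where $\partial_tv=\frac12\partial_\theta^2v+ik\cos\theta\,v$ on $(0,\pi)$, with Neumann conditions and $v(0,\cdot)=1$. The first two derivatives of $\cos\theta$ have no common zero. For such a profile, Coti Zelati and Gallay \cite[Theorem 1.1]{CZG} prove $\|v(t,\cdot)\|_{L^2}\le c\exp(-c't\min(k^2,k^{1/2}))$. Fourier inversion bounds the density by $c/t$, which gives \eqref{smallball}.

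Put $\ell=\log(1/\e)$ and $\rho=\e\ell^{-1/2}$. Let $S$ be the union of the closed balls of radius $\rho$ about the points of an independent Poisson process in $S_0^{r/2}$, of intensity $\rho^{-2}\ell^{3/4}$. A planar Wiener sausage of radius $\rho$ has mean area $O(1/\ell)$ \cite{Spi}. So the $\rho$-neighbourhood of the path $\xi^0$ has mean volume $O(\rho^2/\ell)$, and $\xi^0$ hits $S$ with probability $O(\ell^{-1/4})$.

Next let $\Lambda$ be the area of $\{(s,t)\in[0,1]^2:|\xi_t^\e-\xi_s^\e|\le2\rho\}$. For such a pair, the second coordinate forces $|t-s|$ to be within $c\e\rho$ of $2\pi j\e^2$ for some integer $j\ge0$. By \eqref{smallball} applied to the first coordinate,
$$\E\Lambda\le c\e\rho\Big(1+\sum_{1\le j\le\e^{-2}}\frac{\rho^2}{\e^2j}\Big)\le c\rho^2\ell^{1/2}.$$
Let $\tau$ be the time that $\xi^\e$ spends in $S_0^{r/4}$, and let $\varphi(x)$ be the part of that time spent within distance $\rho$ of $x$. Then $\int\varphi=c\rho^4\tau$ and $\int\varphi^2\le c\rho^4\Lambda$. By the Cauchy--Schwarz inequality, the set $\{\varphi>0\}\subset S_0^{r/2}$ has volume at least $c\rho^4\tau^2/\Lambda$. Given the path, the mean number of Poisson points in it is thus at least $c\tau^2\ell^{1/4}\cdot\rho^2\ell^{1/2}/\Lambda$.

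Since $\tau$ is a lower semicontinuous function of the path, $\lim_{t\downarrow0}\liminf_{\e\to0}\p(\tau>t)\ge\alpha$. So $\xi^\e$ hits $S$ with probability at least $\alpha-o(1)$. By Markov's inequality, for small $\e$ some realisation of $S$ has both required properties. This proves the claim.

Choose $r_1$ such that the closure of $S_0^{r_1}$ misses the initial positions and contains $\xi_1^0$ with probability less than $\alpha/8$. Given $r_j$, let $S_j$ and $\e_j$ be given by the claim with $r=r_j$ and $\delta=2^{-j}\alpha/8$. By weak convergence there is $\e_j'<1/j$ such that $\xi^{\e_j'}$ hits the closed set $S_1\cup\dots\cup S_j$ with probability less than $\alpha/4$. As $\xi^{\e'_j}$ avoids $S_0$, we can choose $r_{j+1}<r_j/2$ so that this bound still holds after $S_0^{r_{j+1}}$ is added to the set.

The set $\bigcup_{j\ge0}S_j$ is closed. Let $M$ be the component of its complement containing the connected set $\R^4\setminus\overline{S_0^{r_1}}$. On $M$ the process $x^\e$ is $\xi^\e$ killed on hitting $\bigcup_{j\ge0}S_j$. Along $\e_j$, every limit law of $x_1^\e$ has mass at least $\alpha/2$ at $\infty$. Along $\e_j'$, every limit law has mass at most $\alpha/4+\alpha/8$ there. So there is no limit.
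\end{example}

\end{document}
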